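\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Multiplication on the punctual Hilbert scheme\\ and Thom series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\ud}{{\underline d}}
\newcommand{\bi}{\mathbf i}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ctop}{c_{\mathrm{top}}}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Kazarian, the coefficients of the Thom series of a contact
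singularity have an explicit rational generating function. We give a short
proof of this theorem in its full generality. The coefficients are
intersection numbers on a variety of flags of ideals, and the multiplication
in the quotient algebra is a section of a vector bundle over this variety.
The Euler class of the bundle is the denominator of the generating function.
The zero locus of the section, an ordinary flag manifold, produces the
numerator.
\end{abstract}

\section{Introduction}

The points at which a generic holomorphic map $f:X\to Y$ has a prescribed
contact singularity~$\eta$ form a cycle in~$X$. Its class is a universal
polynomial in the classes $c_i=c_i(f^*TY-TX)$, the Thom polynomial
of~$\eta$. It has been known since the work of Damon and Ronga~\cite{D,Ro}
that this polynomial depends on the dimensions only through
$\ell=\dim Y-\dim X$.

Feh\'er and Rim\'anyi~\cite{FR1,FR2} found that the polynomials for different
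values of~$\ell$ are obtained from a single \emph{Thom series} by a shift of
indices. For Morin singularities, B\'erczi and Szenes~\cite{BS} encoded this
series by a rational function. They used equivariant localization followed by
a vanishing theorem for iterated residues.

Kazarian~\cite{K} extended their formula to an arbitrary algebraic family of
finite dimensional local algebras. He constructs a smooth compact space, the
non-associative Hilbert scheme, as a tower of Grassmann bundles. He then
locates the punctual Hilbert scheme inside it and applies a Gysin formula at
every floor of the tower. Later treatments, by B\'erczi~\cite{B} and, for
virtual classes, by B\'erczi and Minddal~\cite{BM}, keep the non-associative
Hilbert scheme and integrate over it by localization and vanishing of
residues.

In the present paper we prove Kazarian's theorem without this ambient space,
the Gysin formula for Grassmann bundles, localization, or residues. Instead of
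evaluating the integrals over the Hilbert scheme, we show that their generating
series satisfies one linear equation. To a cone $Z$ in the space of filtered
multiplications on~$\CC^\mu$ we attach a series $\Psi_Z(t_1,\dots,t_\mu)$ of
intersection numbers on the corresponding variety of flags of ideals. The
multiplication is itself a section of a vector bundle over this variety, and
it vanishes on the variety attached to the cone~$\{0\}$. This gives
$$D\cdot\Psi_Z=P_Z\cdot\Psi_0,$$
where $D$ is the Euler class of the space of multiplications and $P_Z$ is the
multidegree of~$Z$. The zero multiplication corresponds to an ordinary flag
manifold, and $\Psi_0$ is the Vandermonde polynomial. A dimension count
allows us to divide by~$D$, and the theorem follows.

Several ingredients are borrowed. The partial resolution of the singularity
locus is due to Damon~\cite{D}, see also~\cite{FR2}. The description of an
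ideal by a multiplication and a set of generators, as well as the normalizing
factor, are taken from~\cite{K}. Enlarging the source space is a classical
device of the theory, used for example in~\cite{FR2,BM}. The
identity~\eqref{cone} below expresses the fact that $P_Z/D$ is the equivariant
multiplicity of~$Z$ at the origin~\cite{Ros,Br}. The special role of the
ideals with zero multiplication in the quotient is already visible in the
vanishing theorems of~\cite{BS,BM} and in the discussion of generating
functions in~\cite{FR2}. We prove everything that we use, except for the
general facts of intersection theory listed in Section~\ref{tools}.

We work with Chow groups, and $\CC$ may be replaced by any algebraically
closed field of characteristic zero. The cohomological statement follows by
applying the cycle map.

Section~\ref{secTp} recalls the definition of the Thom polynomial. The theorem
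is stated in Section~\ref{secMain}, and the polynomial $P_\eta$ appearing in it
is defined in Section~\ref{secP}. The proof occupies Sections~\ref{secFlags}
and~\ref{secComp}: the first introduces the series~$\Psi_Z$ and the second
computes it. We end with two examples and a few remarks.

\section{Thom polynomials}\label{secTp}

\subsection{Euler classes and equivariant classes}\label{tools}

We use the projection formula and the following standard facts.

\medskip\noindent
(A) Let $s$ be a section of a vector bundle $W$ over a variety~$X$, with zero
scheme~$Y$. Then $\ctop(W)\cap[X]$ is the push-forward of a class on~$Y$. If
$s$ is regular, that is, if its components locally form a regular sequence,
then $\ctop(W)\cap[X]=[Y]$. The variety $X$ may be singular
\cite[Proposition~14.1]{F}.

\medskip\noindent
(B) The equivariant Chow groups $A_*^G$ of~\cite{EG} have Chern classes, proper
push-forwards and flat pull-backs with the usual properties, including~(A).
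For a principal $G$-bundle $U\to X$ one has $A^G_*(U)=A_*(X)$, up to a shift
of grading. If $W$ is a representation of~$G$, then $A^G_*(W)$ is freely
generated by $[W]$ over the ring $A_G^*$ of characteristic classes. Thus an
invariant subvariety of $W$ defines an element of $A_G^*$, its
\emph{equivariant class}. The class of the origin is~$\ctop(W)$.

\medskip\noindent
(C) On the manifold of complete flags
$\CC^d=I_0\supset I_1\supset\dots\supset I_d=0$, with $t_k=c_1(I_{k-1}/I_k)$,
the monomial $t_1^{d-1}t_2^{d-2}\cdots t_{d-1}$ has integral~$1$. (The factor
$t_1^{d-1}$ fixes the hyperplane~$I_1$, and one proceeds by induction.)

\subsection{Contact singularities}

A \emph{contact singularity type} $\eta$ is an irreducible algebraic family of
commutative associative nilpotent algebras of dimension~$\mu$, possibly
consisting of a single algebra. These are the maximal ideals of the
corresponding local algebras.

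Let $E$ and $F$ be vector spaces of dimensions $m$ and $n=m+\ell$, where $\ell$
may have either sign. Fix $\kappa\ge\mu$, and let
$\fm_E=\bigoplus_{k=1}^{\kappa}\Sym^kE^\vee$ be the algebra of $\kappa$-jets of
functions on $E$ vanishing at~$0$. The jets of maps $(E,0)\to(F,0)$ form the
space $\fm_E\otimes F$. An ideal $I\subset\fm_E$ is \emph{of type}~$\eta$ if
$\fm_E/I$ is isomorphic to a member of~$\eta$.

\begin{definition}\label{defTp}
Let $\Sigma\subset\fm_E\otimes F$ be the closure of the union of the subspaces
$I\otimes F$ over all ideals $I$ of type~$\eta$. The \emph{Thom polynomial}
$\Tp_\eta$ is the $\GL(E)\times\GL(F)$-equivariant class of~$\Sigma$,
multiplied by the number of ideals of type $\eta$ containing the components of
a generic $f\in\Sigma$. It is zero if this number is infinite or if $\Sigma$ is
empty.
\end{definition}

This is the convention of~\cite{K}; the multiplicity matters only for
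small~$\ell$. The relative Chern classes are defined by
$1+c_1+c_2+\dots=c(F)/c(E)$, with $c_0=1$ and $c_j=0$ for $j<0$.

\section{Main theorem}\label{secMain}

Equip the members $A$ of $\eta$ with filtrations
$$A=A_1\supset A_2\supset\dots\supset A_{r+1}=0,\qquad
  A_i\cdot A_j\subset A_{i+j},$$
so that $\eta$ becomes an irreducible family of filtered algebras. Put
$d_k=\dim A_k/A_{k+1}$ and $\ud=(d_1,\dots,d_r)$. Some of the $d_k$ may vanish.
If $d_1+\dots+d_{k-1}<i\le d_1+\dots+d_k$, put $w(i)=k$ and
$e(i)=d_1+\dots+d_k-i$. Set
$$D=\prod_{\substack{1\le i\le j<k\le\mu\\ w(i)+w(j)\le w(k)}}(t_k-t_i-t_j),
\qquad
K_\ud=\frac1D\;\prod_{i=1}^\mu t_i^{e(i)}\prod_{1\le i<j\le\mu}(t_j-t_i).$$
We expand $K_\ud$ in the domain $t_1\ll\dots\ll t_\mu$, that is, by the rule
\begin{equation}\label{expand}
\frac1{t_k-t_i-t_j}=\sum_{a\ge0}\frac{(t_i+t_j)^a}{t_k^{a+1}}.
\end{equation}
For $\bi=(i_1,\dots,i_\mu)\in\ZZ^\mu$ we write
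$t^\bi=t_1^{i_1}\cdots t_\mu^{i_\mu}$.

\begin{theorem}[Kazarian~\cite{K}]\label{main}
Let $P_\eta$ be the polynomial defined in Section~{\rm\ref{secP}}, and let
$K_\ud P_\eta=\sum_\bi\psi_\bi\, t^\bi$. Then, for all $m$ and $\ell$,
\begin{equation}\label{series}
\Tp_\eta=\sum_{\bi\in\ZZ^\mu}\psi_\bi\;c_{\ell+1+i_1}\cdots c_{\ell+1+i_\mu}.
\end{equation}
\end{theorem}

The coefficients $\psi_\bi$ depend neither on $m$ nor on~$\ell$. Since
$K_\ud P_\eta$ is homogeneous, the sum is finite for each~$\ell$.

\section{The polynomial $P_\eta$}\label{secP}

As in~\cite{K}, we put $P_\eta=P'_\eta P''_\eta$, with the following two
factors.

\subsection{The cone of multiplications}

Let $N=\CC^\mu$ with the basis $v_1,\dots,v_\mu$, and let $N_k$ be spanned by
the $v_i$ with $w(i)\ge k$. Denote by $\Alg$ the vector space of commutative,
not necessarily associative, multiplications $q$ on $N$ such that
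$N_i\cdot N_j\subset N_{i+j}$. Its coordinates are the structure constants
$q_{ij}^k$ with $i\le j$ and $w(i)+w(j)\le w(k)$. These inequalities force
$j<k$. Hence every subspace $\langle v_{k+1},\dots,v_\mu\rangle$ is an ideal of
$(N,q)$, and any product of more than $\mu$ elements is zero.

The group $B\subset\GL(N)$ preserving these subspaces acts on~$\Alg$. We have
$A_B^*=\ZZ[t_1,\dots,t_\mu]$, where $t_k$ is the first Chern class of the line
$\langle v_k,\dots,v_\mu\rangle/\langle v_{k+1},\dots,v_\mu\rangle$. The Chern
root of $\Alg$ corresponding to $q_{ij}^k$ is $t_k-t_i-t_j$, so that
$$\ctop(\Alg)=D.$$
The equivariant class, or multidegree, of a $B$-invariant subvariety
$Z\subset\Alg$ is denoted by $P_Z\in\ZZ[t_1,\dots,t_\mu]$.

\begin{definition}
Let $Z_\eta\subset\Alg$ be the closure of the set of those $q$ for which
$(N,q)$ is isomorphic, as a filtered algebra, to a member of~$\eta$. We put
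$P'_\eta=P_{Z_\eta}$.
\end{definition}

The variety $Z_\eta$ is $B$-invariant and consists of associative
multiplications. It is irreducible, because the family is irreducible and the
stabilizer of $N_\bullet$ in $\GL(N)$ is connected.

\subsection{The variety of filtrations}

Let $A$ be a generic member of~$\eta$. In the manifold of flags $A_\bullet$
with dimension vector~$\ud$, consider the flags that turn $A$ into a filtered
algebra isomorphic to a member of~$\eta$. Let $\cF_\eta$ be the closure of this
set. If one filtration is chosen for each isomorphism class of algebras, then
$\cF_\eta$ is the closure of the orbit of that filtration under the
automorphisms of~$A$, which is the variety used in~\cite{K}.

\begin{definition}
Regard the $t_i$ with $w(i)=k$ as the Chern roots of $A_k/A_{k+1}$. We take for
$P''_\eta$ any homogeneous polynomial in the Chern classes of these bundles,
with rational coefficients, such that $\int_{\cF_\eta}P''_\eta=1$.
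\end{definition}

For the filtration by the powers of~$A$, for instance, $\cF_\eta$ is a point and
$P''_\eta=1$.

\section{Flags of ideals and the Thom series}\label{secFlags}

Let $Z\subset\Alg$ be an irreducible closed $B$-invariant subvariety consisting
of associative multiplications. It is a cone, since $B$ contains the scalars.
The two cases we need are $Z=Z_\eta$ and $Z=\{0\}$.

\begin{definition}
Let $X_Z(E)$ be the set of flags of subspaces
$$\fm_E=I_0\supset I_1\supset\dots\supset I_\mu,\qquad \dim I_{k-1}/I_k=1,$$
such that $I_\mu$ is an ideal and the structure constants of $\fm_E/I_\mu$ in
a basis adapted to the flag form a point of~$Z$.
\end{definition}

Both conditions are closed, so $X_Z(E)$, with its reduced structure, is
projective. It carries the bundle of algebras $\cN=\fm_E/I_\mu$, whose Chern
roots are $t_k=c_1(I_{k-1}/I_k)$. The adapted bases of $\cN$ form a principal
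$B$-bundle over $X_Z(E)$. Its total space is the open subset
\begin{equation}\label{frames}
U_Z(E)=\{(q,x)\in Z\times\Hom(E^\vee,N):\ x(E^\vee)\text{ generates }(N,q)\}.
\end{equation}
Indeed, an adapted basis identifies $\fm_E/I_\mu$ with $N$, and so gives a
multiplication $q$ and a map $x$ on the linear functions. Conversely, $x$
extends uniquely to a surjective homomorphism $\fm_E\to(N,q)$, and we take for
$I_k$ the preimage of $\langle v_{k+1},\dots,v_\mu\rangle$. These two maps are
regular and inverse to each other. In particular, $X_Z(E)$ is either empty or
irreducible of dimension
\begin{equation}\label{dim}
\dim Z+m\mu-\tbinom{\mu+1}2.
\end{equation}

The construction can be applied fiberwise to a vector bundle~$E$. If $E$ is a
subbundle of a trivial bundle $S\times\CC^M$, then taking preimages under the
restriction map $\fm_{\CC^M}\to\fm_E$ embeds $X_Z(E)$ in $S\times X_Z(\CC^M)$,
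compatibly with $\cN$ and the~$t_k$.

\begin{lemma}\label{restrict}
For a subbundle $E\subset S\times\CC^M$ over a variety $S$, we have
$$[X_Z(E)]=\ctop\bigl(\cN\otimes(\CC^M/E)\bigr)\cap[S\times X_Z(\CC^M)].$$
\end{lemma}

\begin{proof}
The kernel of the restriction map is generated by the space
$E^\perp=(\CC^M/E)^\vee$ of linear functions. Hence $X_Z(E)$ is the zero locus
of the natural map $E^\perp\to\cN$. On the bundle of bases~\eqref{frames} its
equations read $x|_{E^\perp}=0$. They are independent linear equations on~$x$,
so the section is regular and its zero scheme is reduced. Apply~(A).
\end{proof}

For a Laurent polynomial $\varphi(t_1,\dots,t_\mu)$, put
$$\langle\varphi\rangle_Z=\int_{X_Z(\CC^M)}\varphi\cdot(t_1\cdots t_\mu)^{M-1},$$
where $M\ge1$ is any integer for which the integrand is a polynomial. The
result does not depend on~$M$: by the lemma, with $S$ a point,
$[X_Z(\CC^M)]=t_1\cdots t_\mu\cap[X_Z(\CC^{M+1})]$.

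\begin{definition}
The \emph{generating series} of $Z$ is the formal sum
$\Psi_Z=\sum_{\bi\in\ZZ^\mu}\langle t^{-\bi}\rangle_Z\,t^\bi$.
\end{definition}

By~\eqref{dim}, this series is homogeneous of degree $\binom\mu2-\dim Z$. For
any polynomial $g$ we have
\begin{equation}\label{module}
g\,\Psi_Z=\sum_{\bi}\langle g\,t^{-\bi}\rangle_Z\,t^\bi,
\end{equation}
since for a monomial $g$ this is just a shift of the summation index.

\begin{proposition}\label{damon}
Put $\nu=P''_\eta\prod_it_i^{e(i)}$. Then~\eqref{series} holds if the
$\psi_\bi$ are taken to be the coefficients of $\nu\,\Psi_{Z_\eta}$.
\end{proposition}

\begin{proof}
Write $Z=Z_\eta$. Let $H$ be the closure of the set of ideals of type $\eta$ in
the Grassmannian of~$\fm_E$. By~\eqref{frames}, the flags whose filtered
algebra is isomorphic to a member of $\eta$ form a dense constructible subset
of $X_Z(E)$. The map $\pi:I_\bullet\mapsto I_\mu$ sends this subset onto the
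set of ideals of type~$\eta$. Hence $H=\pi(X_Z(E))$ is irreducible or empty.
The same subset is dense in the generic fiber of~$\pi$, which therefore
consists of all complete flags refining the flags of~$\cF_\eta$. By~(C),
applied to each $A_k/A_{k+1}$, and by the choice of $P''_\eta$, the integral of
$\nu$ over this fiber is~$1$.

To compute equivariant classes, we now let $E$ and $F$ be the tautological
subbundles over the product of Grassmannians
$S=G_m(\CC^M)\times G_n(\CC^M)$, with $M$ large. The spaces above become
bundles over~$S$, and the generic fiber of $\pi$ is unchanged. Thus
$\pi_*(\nu\cap[X_Z(E)])=[H]$.

The pairs $(I,f)$ with $I\in H$ and $f\in I\otimes F$ form a subbundle of
$\fm_E\otimes F$ over~$H$, with quotient $(\fm_E/I)\otimes F$. Its total space
maps properly onto~$\Sigma$. The degree of this map is the multiplicity of
Definition~\ref{defTp}, and the dimension drops if that multiplicity is
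infinite. So $\Tp_\eta$ is the push-forward of the class of this subbundle.
By~(A), and then by Lemma~\ref{restrict},
$$\Tp_\eta=p_*\bigl(\nu\,\ctop(\cN\otimes F)\cap[X_Z(E)]\bigr)
  =p_*\bigl(\nu\,\ctop(\cN\otimes W)\cap[S\times X_Z(\CC^M)]\bigr),$$
where $p$ is the projection to $S$ and $W=F\oplus(\CC^M/E)$. (If $H$ is empty,
all three terms vanish.) The bundle $W$ has rank $M+\ell$ and total Chern
class $c(F)/c(E)$, whence
$$\ctop(\cN\otimes W)=\prod_{k=1}^\mu\ \sum_{i_k\le M-1}
   c_{\ell+1+i_k}\,t_k^{M-1-i_k},$$
and $c_{\ell+1+i}$ vanishes on $S$ for $i\ge M$. Integrating over
$X_Z(\CC^M)$, we get
$$\Tp_\eta=\sum_\bi\langle\nu\,t^{-\bi}\rangle_Z\;
   c_{\ell+1+i_1}\cdots c_{\ell+1+i_\mu}.$$
In view of~\eqref{module}, this is the assertion.
\end{proof}

\section{Computation of the generating series}\label{secComp}

The following relation is the main step of the proof.

\begin{proposition}\label{equation}
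$D\,\Psi_Z=P_Z\,\Psi_0$.
\end{proposition}

\begin{proof}
The inclusion $Z\subset\Alg$ is an equivariant section of the bundle
$Z\times\Alg\to Z$, and it vanishes only at the origin. By~(A), there is a
polynomial $R$ such that $D\cap[Z]=R\cap[0]$ in $A_*^B(Z)$. Pushing this
forward to $\Alg$ gives $DP_Z=RD$. Hence $R=P_Z$, that is,
\begin{equation}\label{cone}
D\cap[Z]=P_Z\cap[0]\qquad\text{in }A_*^B(Z).
\end{equation}
Pull this equality back along the flat projection $U_Z(\CC^M)\to Z$, whose
fiber over the origin is $U_0(\CC^M)$. By~(B), it becomes
$$D\cap[X_Z(\CC^M)]=P_Z\cap[X_0(\CC^M)]\qquad\text{in }A_*(X_Z(\CC^M)).$$
Therefore $\langle D\,t^{-\bi}\rangle_Z=\langle P_Z\,t^{-\bi}\rangle_0$ for
all~$\bi$, and we conclude by~\eqref{module}.
\end{proof}

The series on the right records the classical intersection numbers of a flag
manifold.

\begin{lemma}\label{vandermonde}
$\Psi_0=\prod_{i<j}(t_j-t_i)$.
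\end{lemma}

\begin{proof}
The multiplication in $\fm/I_\mu$ is zero exactly when $I_\mu\supset\fm^2$. So
for $M\ge\mu$ the variety $X_0(\CC^M)$ is the manifold of all flags of
codimensions $1,\dots,\mu$ in the $M$-dimensional space $\fm/\fm^2$. Each $t_k$
is a Chern root of a trivial bundle of rank~$M$, so $t_k^M=0$. Hence no
negative exponents occur in $\Psi_0$, and it is a polynomial of
degree~$\binom\mu2$.

A polynomial symmetric in $t_k,t_{k+1}$ is pulled back along the
$\mathbb P^1$-bundle that forgets~$I_k$, so its integral is zero. Hence
$\Psi_0$ is skew-symmetric, and is a constant multiple of
$\prod_{i<j}(t_j-t_i)$. The constant is the coefficient of
$t_2t_3^2\cdots t_\mu^{\mu-1}$. Taking $M=\mu$, we see from~(C) that it
equals~$1$.
\end{proof}

Multiplication by $D$ need not be injective on formal sums that are infinite
in all directions. To divide by it, we consider the ring
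$$\Lambda=\ZZ[[t_1/t_2,\dots,t_{\mu-1}/t_\mu]]\,[t_1^{\pm1},\dots,t_\mu^{\pm1}].$$
Every factor of $D$ is invertible in~$\Lambda$, with inverse~\eqref{expand}.

\begin{lemma}\label{support}
$\Psi_Z\in\Lambda$.
\end{lemma}

\begin{proof}
Since $\langle v_{k+1},\dots,v_\mu\rangle$ is an ideal of $(N,q)$, the subspaces
$I_1,\dots,I_k$ attached to a point $(q,x)\in U_Z(\CC^M)$ depend only on $q$ and
on $x$ modulo this ideal. Thus the image of $X_Z(\CC^M)$ under the map
$I_\bullet\mapsto(I_1,\dots,I_k)$ has dimension at most $\dim Z+kM$. The classes
$t_1,\dots,t_k$ are pulled back from this image. By the projection formula,
$\langle t^{-\bi}\rangle_Z\ne0$ implies
$\sum_{j\le k}(M-1-i_j)\le\dim Z+kM$, that is,
$$i_1+\dots+i_k\ge-k-\dim Z\qquad\text{for all }k.$$
Now write
$t^\bi=t_\mu^{i_1+\dots+i_\mu}\prod_{k<\mu}(t_k/t_{k+1})^{i_1+\dots+i_k}$. For
the monomials of $\Psi_Z$, the first exponent is fixed by homogeneity and the
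others are bounded below.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
By Lemma~\ref{support}, we may divide the equation of
Proposition~\ref{equation} by $D$ in the ring~$\Lambda$. With
Lemma~\ref{vandermonde} this gives
\begin{equation}\label{answer}
\Psi_Z=\frac{P_Z\prod_{i<j}(t_j-t_i)}{D},
\end{equation}
expanded by the rule~\eqref{expand}. Hence $\nu\,\Psi_{Z_\eta}=K_\ud P_\eta$,
and the theorem follows from Proposition~\ref{damon}.
\end{proof}

\section{Examples}

\subsection{The singularity $\Sigma^\mu$}

Take the algebra with zero multiplication and $\ud=(\mu)$. Then $\Alg=0$ and
$P_\eta=D=1$, so only Lemma~\ref{vandermonde} is needed. The generating function
is
$$\prod_it_i^{\mu-i}\prod_{i<j}(t_j-t_i)=\det\bigl(t_i^{\mu-1-i+j}\bigr),$$
and we obtain the Porteous formula $\Tp_{\Sigma^\mu}=\det(c_{\ell+\mu-i+j})$.

\subsection{The singularity $A_2$}

Here $\ud=(1,1)$, and $Z=\Alg$ is a line with the coordinate $q_{11}^2$. The flag
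manifold $X_0(\CC^M)$ is the divisor $q_{11}^2=0$ in $X_Z(\CC^M)$, of class
$t_2-2t_1$. Proposition~\ref{equation} reads
$$(t_2-2t_1)\,\Psi_Z=t_2-t_1.$$
The solutions of degree zero differ by multiples of
$\sum_{j\in\ZZ}(2t_1/t_2)^j$. Lemma~\ref{support} selects the solution
$1+\sum_{j\ge1}2^{j-1}(t_1/t_2)^j$, which gives Ronga's formula~\cite{Ro}
$$\Tp_{A_2}=c_{\ell+1}^2+\sum_{j\ge1}2^{j-1}c_{\ell+1+j}\,c_{\ell+1-j}.$$

\section{Final remarks}

The Thom series determines only the sums of the $\psi_\bi$ over permutations of
the indices. The proof gives a meaning to each coefficient separately:
$\psi_\bi=\langle\nu\,t^{-\bi}\rangle_{Z_\eta}$ is an intersection number on a
variety of flags of ideals. Formula~\eqref{answer} holds for every irreducible
$B$-invariant cone of associative multiplications, even if it is not invariant
under the whole stabilizer of~$N_\bullet$.

As in the earlier proofs, the multidegree $P'_\eta$ enters as an input. Its
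computation for particular singularities is a separate problem, for which we
refer to~\cite{BS,K}.

\end{document}
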